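\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\par\smallskip\noindent$\bullet$ \textit{#1.}\ }

\title[Borderline potentials for a 3d magnetic hamiltonian]{On the borderline potentials for the Laplacian with the magnetic field of a rectilinear current}
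\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study electric perturbations of the magnetic Laplacian of an infinite straight wire. Bruneau and Popoff asked which decay of the potential separates finite from infinite negative spectrum. For the potentials $g\jb{r}^{-\alpha}\jb{z}^{-\gamma}$ we answer this question for all positive $\alpha,\gamma,g$. The borderline is $\alpha+\frac12\min(\gamma,1)=1$. On it we find the critical coupling constant, and we settle the case of critical coupling by means of a sharp Hardy inequality. In every case where this family has infinitely many negative eigenvalues, we compute the leading term of the counting function. We also give a capacity criterion for arbitrary non-negative potentials.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and problem}

\para{Physical context}
Write $\bx=(X,z)$ for a point of $\R^2\times\R$, let $(r,\phi)$ be the polar coordinates of $X=(x,y)$, and let $\jb{r}=(1+r^2)^{1/2}$. A steady current along the $z$ axis produces an azimuthal field of strength $1/r$. The corresponding hamiltonian is
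$$H=D_x^2+D_y^2+(D_z-\log r)^2,\qquad D_j=-i\partial_j ,$$
and we denote by $q$ its quadratic form. Yafaev \cite{Yaf} showed that the spectrum of $H$ is $[0,\infty)$.

We call $V\ge0$ \emph{admissible} if it is locally integrable and $V^{1/2}(H+1)^{-1/2}$ is compact. For $\lambda\geq0$, let $\cN(\lambda,V)$ be the number of eigenvalues of the form sum $H-V$ in $(-\infty,-\lambda)$, and set $\cN(V)=\cN(0,V)$. By the min-max principle, the finiteness results below extend to smaller potentials of any sign, and the infiniteness results extend to larger ones.

\para{The question of Bruneau and Popoff}
Let $V=\jb{r}^{-\alpha}v(z)$. In \cite[Theorems 1.2 and 1.3]{BP} the following is proved.
\begin{itemize}
\item[--] $\cN(V)=\infty$ if $\alpha<\frac12$, $v\in L^1$ and $\int v>0$, or if $v\ge c\jb{z}^{-\gamma}$ and $\alpha+\frac\gamma2<1$.
\item[--] $\cN(V)<\infty$ if $\alpha>1$ and $v\in L^p$ with $1\le p\le2$.
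\end{itemize}
The existence of a borderline between these two ranges is stated there as an open question. These results are surveyed in \cite[Chapter 6]{Pop}, and we know of no later improvement.

\para{Related results}
For magnetic fields satisfying suitable regularity conditions, Shen \cite{Shen} obtained upper and lower bounds of Fefferman--Phong type on the number of negative eigenvalues. Ivrii \cite{Ivr} obtained many asymptotic formulas under symbol-type assumptions. Several of our tools are classical. The lower bound of a magnetic Laplacian by the field strength goes back to \cite{AHS}. Capacity criteria are due to Maz'ya \cite{Maz}; see \cite{KMS} for magnetic operators. Counting eigenvalues by freezing the field in boxes is the method of Colin de Verdi\`ere \cite{CdV}; see also \cite{Tam}. Weyl laws in which one variable remains quantized appear for instance in \cite{Sim}.

At distance $r$ from the wire the lowest Landau level is $1/r$ and the magnetic length is $\sqrt r$. Our results say that one has to compare $1/r$ with averages of $V$ over $z$-intervals of length $\sqrt r$.

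\subsection{Main results}

A \emph{profile} is a function $0\le v\in L^1_{\rm loc}(\R)$ such that $\int_z^{z+1}v\to0$ as $|z|\to\infty$. If $v$ is a profile and $\alpha>0$, then $\jb{r}^{-\alpha}v(z)$ is admissible (see Section \ref{S2}). We single out three types of profiles, each with an exponent $\gamma\in(0,1]$ and a coupling constant $g>0$:
\begin{itemize}
\item[(P)] $v(z)\sim g|z|^{-\gamma}$ as $|z|\to\infty$, with $0<\gamma<1$;
\item[(C)] $v(z)\sim g|z|^{-1}$ as $|z|\to\infty$, and $\gamma:=1$;
\item[(I)] $v\in L^1(\R)$, $g:=\int v$, and $\gamma:=1$.
\end{itemize}
Let $\omega_\gamma(t)=|t|^{-\gamma}$ for $\gamma<1$, and let $\omega_1$ be the Dirac mass at $0$. Define
\begin{equation}\label{ggamma}
g_\gamma:=\inf_{f}\frac{\int_\R(|f'|^2+t^2|f|^2)\rd t}{\int_\R\omega_\gamma|f|^2}.
\end{equation}
We shall see that $g_1=4\Gamma(\frac34)/\Gamma(\frac14)\approx1.352$.

\begin{theo}\label{T1}
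Let $V=\jb{r}^{-\alpha}v(z)$ with $\alpha>0$ and $v$ of type {\rm(P)}, {\rm(C)} or {\rm(I)}. Then $\cN(V)$ is finite if $\alpha>1-\frac\gamma2$, and infinite if $\alpha<1-\frac\gamma2$. If $\alpha=1-\frac\gamma2$, the following holds.
\begin{itemize}
\item[(i)] For type {\rm(I)}, $\cN(V)$ is finite if and only if $g\le g_1$.
\item[(ii)] For type {\rm(C)}, $\cN(V)$ is infinite.
\item[(iii)] For type {\rm(P)}, $\cN(V)$ is finite if $g<g_\gamma$ and infinite if $g>g_\gamma$. It is infinite for $v=g_\gamma|z|^{-\gamma}$, and finite for every $v\le g_\gamma|z|^{-\gamma}$ which is not almost everywhere equal to $g_\gamma|z|^{-\gamma}$.
\end{itemize}
\end{theo}

Thus $g_\gamma\jb{r}^{\gamma/2-1}|z|^{-\gamma}$ is a borderline potential in a very strict sense. For the family considered in \cite{BP}, the theorem immediately gives a complete classification.

\begin{cor}\label{C1}
Let $\alpha,\gamma,g>0$. The operator $H-g\jb{r}^{-\alpha}\jb{z}^{-\gamma}$ has finitely many negative eigenvalues if and only if one of the following holds:
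\begin{itemize}
\item[--] $\alpha+\frac12\min(\gamma,1)>1$;
\item[--] $\gamma<1$, $\alpha=1-\frac\gamma2$ and $g\le g_\gamma$;
\item[--] $\gamma>1$, $\alpha=\frac12$ and $g\int_\R\jb{z}^{-\gamma}\rd z\le g_1$.
\end{itemize}
\end{cor}

The cases of critical coupling rest on a sharp Hardy inequality. Set $V_\gamma:=g_\gamma r^{\gamma/2-1}\omega_\gamma(z)$.

\begin{theo}\label{T2}
For $0<\gamma\le1$ there is $C$ such that
$$q[u]\ge\int V_\gamma|u|^2-C\int r^{-2}|u|^2,\qquad u\in C_0^\infty(\{r>0\}).$$
Even for functions supported in $\{r>R\}$ with $R$ arbitrarily large, $g_\gamma$ cannot be increased and $C$ cannot be taken smaller than $\frac1{16}$.
\end{theo}

We next describe how the eigenvalues accumulate at $0$. We write $T_-$ for the negative part of an operator $T$, and we set
$$\beta:=\frac{2\alpha}{2-\gamma},\qquad \sigma:=\frac{1-\alpha}{\gamma}+\frac12 .$$

\begin{theo}\label{T3}
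Let $V$ be as in Theorem \ref{T1}. As $\lambda\searrow0$, the following holds.

{\rm(a)} For types {\rm(P)} and {\rm(I)} with $\alpha<\min(2\gamma,1-\frac\gamma2)$,
$$\cN(\lambda,V)\sim\frac{\beta}{4(2-\beta)}\Tr\big(D_t^2-g\omega_\gamma\big)_-^{2/\beta}\ \lambda^{1-2/\beta}.$$
For type {\rm(C)} with $\alpha\le\frac12$, the same formula holds with the extra factor $|\log\lambda|^{2/\alpha}$. When $\gamma=1$ the trace equals $(g/2)^{2/\alpha}$.

{\rm(b)} If $2\gamma=\alpha<1-\frac\gamma2$,
$$\cN(\lambda,V)\sim\frac{(\sigma-1)\Gamma(\sigma)\,g^{1/\gamma}}{4\sqrt\pi\,\Gamma(1/\gamma)}\ \lambda^{-\sigma}|\log\lambda|.$$

{\rm(c)} If $2\gamma<\alpha<1-\frac\gamma2$,
$$\cN(\lambda,V)\sim\frac{\Gamma(\sigma)\Gamma(\frac\alpha\gamma-1)\,g^{1/\gamma}}{\sqrt\pi\,\Gamma(1/\gamma)}\sum_{n\ge1}(2n-1)^{1-\alpha/\gamma}\ \lambda^{-\sigma}.$$

{\rm(d)} For types {\rm(P)} and {\rm(I)} with $\alpha=1-\frac\gamma2$,
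$$\lambda\,\cN(\lambda,V)\longrightarrow\frac2{3\pi}\int_\R\Tr\big(D_t^2+(t+\xi)^2-g\omega_\gamma\big)_-^{3/2}\rd\xi .$$
This limit is finite, and it is positive if and only if $g>g_\gamma$.
\end{theo}

Every case of Corollary \ref{C1} with infinite negative spectrum is covered. For the borderline profile $g_\gamma|z|^{-\gamma}$ itself we only obtain $\cN(\lambda,V)=o(1/\lambda)$, and we do not determine the rate.

Finally we drop the product structure. Let $B(\bx)$ be the closed ball with center $\bx$ and radius $\jb{r}^{1/2}$. For a compact set $K$, let $\capa K=\inf\{\int|\nabla w|^2: w\in C_0^\infty(\R^3),\ w\ge1\text{ on }K\}$. Set
$$M(V):=\limsup_{|\bx|\to\infty}\ \sup_{K\subset B(\bx)}\frac{\int_KV}{\capa K},\qquad
\Lambda(b,W):=\sup_{\xi\in\R}\sup_f\frac{\int W|f|^2\rd z}{\int(|f'|^2+(\xi+bz)^2|f|^2)\rd z},$$
where $K$ runs over compact sets of positive capacity. We call $V$ \emph{slowly varying} if each $V(X,\cdot)$ is a profile and if, for every $\epsilon>0$, there are $\delta,R>0$ such that $V(X',z)\le(1+\epsilon)V(X,z)$ whenever $|X|\ge R$ and $|X'-X|\le\delta|X|$. The product potentials above are slowly varying.

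\begin{theo}\label{T4}
Let $V$ be admissible.
\begin{itemize}
\item[(i)] There are absolute constants $c_1,c_2>0$ such that $\cN(V)$ is finite if $M(V)<c_1$ and infinite if $M(V)>c_2$. In particular, $\cN(gV)<\infty$ for all $g>0$ if and only if $M(V)=0$.
\item[(ii)] Let $V$ be slowly varying and let $\Lambda_\infty:=\limsup_{|X|\to\infty}\Lambda(|X|^{-1},V(X,\cdot))$. Then $\cN(V)$ is finite if $\Lambda_\infty<1$ and infinite if $\Lambda_\infty>1$.
\end{itemize}
\end{theo}

The next statement is the optimal form of \cite[Theorem 1.3]{BP}, where $\alpha>1$ and $p\le 2$ are required. The case $p=1$ is contained in Theorem \ref{T1}.

\begin{cor}\label{C2}
Let $1<p<\infty$ and $\alpha>0$. Then $\cN(\jb{r}^{-\alpha}v)<\infty$ for all $0\le v\in L^p(\R)$ if and only if $\alpha\ge1-\frac1{2p}$.
\end{cor}

\subsection{Organisation of the article}
Section \ref{S2} contains a first Hardy inequality and the proof of Theorem \ref{T4}(i). Section \ref{S3} studies the one-dimensional operators obtained by freezing the field. In Section \ref{S4} we compare $H-V$ with these operators, and we prove Theorem \ref{T4}(ii), Corollary \ref{C2} and Theorem \ref{T3}. Section \ref{S5} treats the critical coupling and contains the proofs of Theorems \ref{T2} and \ref{T1}.

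\section{A first Hardy inequality and the capacity criterion}\label{S2}

The \emph{index} of a quadratic form is the maximal dimension of a subspace on which it is negative definite. Thus $\cN(\lambda,V)$ is the index of $q[u]-\int(V-\lambda)|u|^2$ on any form core. Since the axis has zero capacity and $\log r\in L^2_{\rm loc}$, the space $C_0^\infty(\{r>0\})$ is such a core. We use freely the diamagnetic inequality $\|\nabla|u|\|^2\le q[u]$ and the IMS formula
$$\sum_jq[\chi_ju]=q[u]+\int\sum_j|\nabla\chi_j|^2|u|^2,\qquad\sum_j\chi_j^2=1 .$$

On an interval $I$ of length one,
\begin{equation}\label{sob}
\sup_I|f|^2\le\|f\|^2_{L^2(I)}+2\|f\|_{L^2(I)}\|f'\|_{L^2(I)} .
\end{equation}
Hence $\int|V||u|^2\le C\big(\sup_{X,j}\int_j^{j+1}|V(X,z)|\rd z\big)(q[u]+\|u\|^2)$. For the norm in parentheses, $\jb{r}^{-\alpha}v(z)$ is a limit of bounded potentials with compact support whenever $v$ is a profile and $\alpha>0$. It is therefore admissible.

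\subsection{Localization away from the wire}

\begin{lem}\label{L:hardy}
For all $u$ in the form domain, $\int\jb{r}^{-1}|u|^2\le6\,q[u]$.
\end{lem}

\begin{proof}
After a Fourier transform in $z$, it suffices to consider $U(r)$ in $L^2(r\rd r)$ and the form $Q=\|U'\|^2+\|\Pi U\|^2$, where $\Pi=\log r-k$. Let $\theta=r/\jb{r}$. An integration by parts gives
$$\int\frac{|U|^2}{\jb{r}}\,r\rd r=-\int\theta\,\Pi\,(|U|^2)'\,r\rd r-\int\frac{(r\theta)'}{r}\,\Pi\,|U|^2\,r\rd r .$$
The first term on the right is at most $Q$. Since $0\le(r\theta)'/r\le2/\jb{r}$, the second is at most $2Q+\frac12\int\jb{r}^{-1}|U|^2r\rd r$.
\end{proof}

\begin{lem}\label{L:loc}
Let $V$ be admissible and $R>0$.
\begin{itemize}
\item[(i)] $\cN(\kappa V\one_{r<R})<\infty$ for every $\kappa>0$.
\item[(ii)] Assume that $q[u]-\int V|u|^2\ge c\int r^{-p}|u|^2$ on $C_0^\infty(\{r>R\})$, for some $c>0$ and $p<2$. Then $\cN(V)<\infty$.
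\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\zeta(r)$ be a cut-off function equal to $1$ on $[0,R]$. By Lemma \ref{L:hardy}, $q[\zeta u]+\|\zeta u\|^2\le Cq[u]$. So $u\mapsto V^{1/2}\zeta u$ is compact for the norm $q^{1/2}$, and $\kappa\int V|\zeta u|^2\le q[u]$ on a subspace of finite codimension.

(ii) Take $\chi_0(r)^2+\chi_1(r)^2=1$, with $\chi_0=1$ for $r\le R'$, $\chi_1=1$ for $r\ge2R'$, and $|\chi_j'|\le C/r$. Let $R'$ be large. The IMS error is absorbed by $cr^{-p}$ on $\chi_1u$. By Lemma \ref{L:hardy} it is absorbed by $\frac12q$ on $\chi_0u$. By (i), the form $\frac12q-V$ has finite index on functions supported in $\{r\le2R'\}$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}(i)}
We use Maz'ya's inequality \cite[Chapter 2]{Maz}: for a non-negative Radon measure $\nu$ on $\R^3$ and a Lipschitz function $w$ with compact support,
$$\int|w|^2\rd\nu\le4\sup_K\frac{\nu(K)}{\capa K}\int|\nabla w|^2 .$$
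The function $\jb{r}^{1/2}$ is $\frac12$-Lipschitz. So there is a locally finite partition of unity $\sum\chi_j^2=1$ with $\operatorname{supp}\chi_j\subset B(\bx_j)$ and $\sum|\nabla\chi_j|^2\le C/\jb{r}$; see \cite[Section 1.4]{Hor}.

Assume $M(V)<c_1$. For large $L$, Maz'ya's inequality and Lemma \ref{L:hardy} give
$$\sum_{|\bx_j|>L}\int V\chi_j^2|u|^2\le4c_1\sum_j\big\|\nabla(\chi_j|u|)\big\|^2\le Cc_1\,q[u].$$
We choose $c_1$ such that $Cc_1\le\frac12$. The remaining part of $V$ has compact support, so $\cN(V)<\infty$ by Lemma \ref{L:loc}(i).

Assume $M(V)>c_2$. There are points $\bx$ tending to infinity, with radial coordinate $r_0$, and compact sets $K\subset B(\bx)$ with $\int_KV>c_2\capa K$. Choose $w\ge1$ on $K$ with $\|\nabla w\|^2\le2\capa K$. Choose a cut-off $\zeta$ equal to $1$ on $B(\bx)$, supported in the doubled ball $2B(\bx)$, with $\|\nabla\zeta\|_{L^3}\le C$. Set $u=e^{iz\log\jb{r_0}}\zeta w$. We have
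$$\|\log r-\log\jb{r_0}\|_{L^3(2B(\bx))}\le C .$$
Indeed, for large $r_0$ this function is $O(r_0^{-1/2})$ on a ball of radius $O(r_0^{1/2})$, and for bounded $r_0$ we use $\log r\in L^3_{\rm loc}$. The H\"older and Sobolev inequalities now give $q[u]\le C\capa K$. This is less than $\int V|u|^2$ if $c_2\ge C$. Infinitely many of these functions have disjoint supports, so $\cN(V)=\infty$. \qed

\section{Description of the 1d problem with frozen magnetic field}\label{S3}

For $b,\lambda\ge0$ with $b+\lambda>0$, and for $W$ a profile or a multiple of $\omega_1$, set
$$h(b,\xi,W):=D_z^2+(\xi+bz)^2-W,\qquad F(b,W,\lambda):=\int_\R\Tr\big(h(b,\xi,W)+\lambda\big)_-^{1/2}\rd\xi .$$
If $n(T)$ denotes the number of negative eigenvalues of $T$, then
\begin{equation}\label{Fn}
F(b,W,\lambda)=\frac12\iint_{\R^2}n\big(h(b,\xi,W)+\eta^2+\lambda\big)\rd\xi\rd\eta .
\end{equation}
A dilation shows that, for $\kappa>0$,
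\begin{equation}\label{scale}
F(b,W,\lambda)=\kappa\,F\big(b/\kappa,\ \kappa^{-1}W(\kappa^{-1/2}\,\cdot),\ \lambda/\kappa\big).
\end{equation}
For $b>0$, we have $F(b,W,0)=0$ if and only if $\Lambda(b,W)\le1$.

\subsection{A uniform estimate}

\begin{lem}\label{L:bound}
Let $W$ be a profile, $\ell=(b+\lambda)^{-1/2}$ and $m_j=\ell\int_{j\ell}^{(j+1)\ell}W$ for $j\in\Z$. Then
$$F(b,W,\lambda)\le12\,\ell^{-2}\sum_{m_j>1/4}m_j^2 .$$
In particular, taking $\lambda=0$, we have $\Lambda(b,W)\le4\sup_jm_j$.
\end{lem}

\begin{proof}
By \eqref{scale} we may assume $b+\lambda=1$. Since $D_z^2+(\xi+bz)^2\ge b$,
$$h(b,\xi,W)+\lambda\ge\tfrac12\big(D_z^2+(\xi+bz)^2+1-2W\big).$$
On $I_j=[j,j+1]$, inequality \eqref{sob} gives
$$2\int_{I_j}W|f|^2\le\frac12\int_{I_j}|f'|^2+(2m_j+8m_j^2)\int_{I_j}|f|^2 .$$
Let $d_j=\min_{I_j}|\xi+bz|$, and call $j$ \emph{active} if $2m_j+8m_j^2>1+d_j^2$. If $W_{\rm act}$ is the restriction of $W$ to the active intervals, we obtain
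$$h(b,\xi,W)+\lambda\ge\tfrac14(D_z^2-4W_{\rm act}).$$
For $0\le U\in L^1(\R)$ one has $\Tr(D_z^2-U)_-^{1/2}\le\frac12\int U$, by \cite{Wei} with the sharp constant of \cite{HLT}. Therefore $\Tr(h+\lambda)_-^{1/2}\le\sum_{j\text{ active}}m_j$.

An active $j$ satisfies $m_j>\frac14$ and $d_j<4m_j$. The second condition confines $\xi$ to an interval of length $b+8m_j\le12m_j$. Integration in $\xi$ gives the bound on $F$. The bound on $\Lambda$ follows by homogeneity in $W$.
\end{proof}

For a profile of type (P), we shall apply this lemma together with
\begin{equation}\label{mass}
\int_{jL}^{(j+1)L}v\le CL^{1-\gamma}\jb{j}^{-\gamma}\qquad(j\in\Z,\ L\ge c>0).
\end{equation}

\subsection{Potentials at the scale of the wavelength}
Let $\|W\|_*:=\sup_f\big|\int W|f|^2\big|/\|f\|_{H^1}^2$.

\begin{lem}\label{L:cont}
Let $b_n\to b\in[0,\infty)$, and let $W_n$ be profiles with $\|W_n-g\omega_\gamma\|_*\to0$. Then $F(b_n,W_n,1)\to F(b,g\omega_\gamma,1)<\infty$.
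\end{lem}

\begin{proof}
The operators $S_n=(D_z^2+1)^{-1/2}W_n(D_z^2+1)^{-1/2}$ are compact and converge in norm. Fix $(\xi,\eta)$. The operators
$$G_n=\big(D_z^2+(\xi+b_nz)^2+\eta^2+1\big)^{-1/2}(D_z^2+1)^{1/2}$$
extend to contractions. They converge strongly, by strong resolvent convergence. Hence the Birman--Schwinger operators $G_nS_nG_n^*$ converge in norm. The integrand of \eqref{Fn} therefore converges, unless $-1-\eta^2$ is an eigenvalue of $h(b,\xi,g\omega_\gamma)$. So it converges almost everywhere.

This integrand is at most the number of eigenvalues of $S_n$ above $1$, which is bounded in $n$. The masses $\int_j^{j+1}W_n$ are bounded and tend to $0$ as $|j|\to\infty$, uniformly in $n$. By the proof of Lemma \ref{L:bound}, the integrand thus vanishes outside a fixed bounded set. We conclude by dominated convergence.
\end{proof}

\begin{lem}\label{L:prof}
Let $W_\lambda(t):=\lambda^{-\gamma/2}v(\lambda^{-1/2}t)$ for types {\rm(P)} and {\rm(I)}. For type {\rm(C)}, let $W_\lambda$ be the same function divided by $|\log\lambda|$. Then $\|W_\lambda-g\omega_\gamma\|_*\to0$ as $\lambda\to0$.
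\end{lem}

\begin{proof}
Fix $\epsilon>0$. On $\{|t|>\epsilon\}$ the difference tends to $0$ in $L^1$ for type (I), and uniformly for the other types. For type (P), both functions have mass $O(\epsilon^{1-\gamma})$ on $[-\epsilon,\epsilon]$ when $\lambda$ is small. For types (I) and (C), the mass of $W_\lambda$ on $[-\epsilon,\epsilon]$ tends to $g$, and $\big||f(t)|^2-|f(0)|^2\big|\le C\epsilon^{1/2}\|f\|_{H^1}^2$ on this interval. Let $\epsilon\to0$.
\end{proof}

\subsection{Potentials that are wide compared with the wavelength}
Set
$$\nu_b(E):=b\sum_{n\ge1}\big(E-(2n-1)b\big)_+^{1/2}\quad(b>0),\qquad\nu_0(E):=\tfrac13E_+^{3/2}.$$
This function is continuous on $[0,\infty)\times\R$, and $\nu_b(E)\le CE_+^{3/2}$.

\begin{lem}\label{L:wide}
Let $v$ be of type {\rm(P)} with $\gamma<\frac12$. Let $0<b_n\to b\in[0,\infty)$, $L_n\ge T_n\to\infty$, and $W_n(t)=L_n^\gamma v(L_nt/T_n)$. Then
$$T_n^{-1}F(b_n,W_n,1)\longrightarrow\Phi(b):=\int_\R\nu_b(g|\tau|^{-\gamma}-1)\rd\tau .$$
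\end{lem}

\begin{proof}
For a bounded interval $J$, a constant $E$ and $b'>0$, let
$$F_J(E)=\int\Tr\big(D_t^2+(\xi+b't)^2-E\big)_-^{1/2}\rd\xi,$$
with Dirichlet conditions on $J$. We claim that, for $0<\epsilon<\frac12$,
\begin{equation}\label{box1}
F_J(E)\le|J|\,\nu_{b'}(E),\qquad F_J\big(E+C(\epsilon|J|)^{-2}\big)\ge(1-\epsilon)|J|\,\nu_{b'}(E).
\end{equation}
On the whole line the trace equals $\nu_{b'}(E)/b'$ for every $\xi$. Moreover, translating $J$ by $y$ amounts to replacing $\xi$ by $\xi+b'y$. To get the first inequality, tile the line by translates of $J$, impose Dirichlet conditions, and integrate over $\xi\in[0,b'|J|]$. To get the second, apply the IMS formula to the translates of $J$ by the multiples of $(1-\epsilon)|J|$, and integrate over $\xi\in[0,(1-\epsilon)b'|J|]$.

Now fix $\delta>0$ and cut the line at the points of $\delta T_n\Z$. On $\{|t|\ge\delta T_n/2\}$, the ratio of $W_n(t)$ to $g|t/T_n|^{-\gamma}$ tends uniformly to $1$. Dirichlet bracketing and the second inequality in \eqref{box1} bound $\liminf T_n^{-1}F$ from below by a lower Riemann sum of $\Phi(b)$, up to an error that vanishes with $\epsilon$.

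For the upper bound, use the IMS formula with the same intervals enlarged by the factor $1+\epsilon$. The localization error is $O((\epsilon\delta T_n)^{-2})=o(1)$. The intervals on which $W_n\le\frac12$ contribute nothing. By Lemma \ref{L:bound} and \eqref{mass}, the two intervals adjacent to $0$ contribute at most
$$2F\big(b_n,W_n\one_{|t|<2\delta T_n},\tfrac12\big)\le C\sum_{|j|\le C\delta T_n}(T_n/\jb{j})^{2\gamma}\le C\delta^{1-2\gamma}T_n .$$
The number of remaining intervals is bounded in $n$. By \eqref{box1} they give an upper Riemann sum, again up to an error that vanishes with $\epsilon$. Let $\epsilon\to0$ and then $\delta\to0$.
\end{proof}

\section{Asymptotics of the counting function}\label{S4}

\subsection{Reduction to the 1d problem}
Let $\cN_R(\lambda,V)$ be the index of $q[u]-\int(V-\lambda)|u|^2$ on $C_0^\infty(\{r>R\})$, and set
$$\cW_R(\lambda,V):=\frac1{2\pi^2}\int_{|X|>R}F\big(|X|^{-1},V(X,\cdot),\lambda\big)\rd X .$$

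\begin{prop}\label{P:red}
Let $V$ be admissible and slowly varying, and let $0<\epsilon<1$. For every sufficiently large $R$ there is $C$ such that, for all $\lambda\ge0$,
\begin{align*}
\cN(\lambda,V)\ge\cN_R(\lambda,V)&\ge(1-\epsilon)\,\cW_R\big((1+\epsilon)\lambda,(1-\epsilon)V\big),\\
\cN(\lambda,V)&\le(1+\epsilon)\,\cW_R\big((1-\epsilon)\lambda,(1+\epsilon)V\big)+C .
\end{align*}
\end{prop}

\begin{proof}
Set $s=\log r$ and $u=e^{isz}\psi$. Then $q[u]-\int(V-\lambda)|u|^2$ equals
\begin{equation}\label{conf}
\int\Big(|(D_s+z)\psi|^2+|D_\phi\psi|^2+r^2\big(|D_z\psi|^2-(V-\lambda)|\psi|^2\big)\Big)\rd s\rd\phi\rd z .
\end{equation}

\para{The frozen form}
Let $\mathfrak t$ be the form \eqref{conf} with $r$ replaced by a constant $r_0$ and $V$ by a profile $W(z)$. Let $\mathfrak k$ be its kinetic part. Since $[r_0D_z,D_s+z]=-ir_0$, we have $\mathfrak k\ge r_0\|\psi\|^2$, the norm being taken for $\mathrm{d}s\rd\phi\rd z$. Let $Q$ be a square of side $d$ in the variables $(s,\phi)$, and let $n_Q$ denote the index on $C_0^\infty(Q\times\R)$. We claim that, for $0<\tau<\frac12$,
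\begin{equation}\label{box2}
\begin{aligned}
n_Q(\mathfrak t)&\le\frac{r_0^2d^2}{2\pi^2}F(r_0^{-1},W,\lambda),\\
n_Q\big(\mathfrak t-C(\tau d)^{-2}\|\cdot\|^2\big)&\ge(1-\tau)^2\frac{r_0^2d^2}{2\pi^2}F(r_0^{-1},W,\lambda).
\end{aligned}
\end{equation}
Consider $\mathfrak t$ with quasi-periodic conditions of period $d$ and parameter $\theta\in[0,2\pi)^2$. It is the direct sum of the operators $r_0^2\big(h(r_0^{-1},\xi,W)+\eta^2+\lambda\big)$ over $(\xi,\eta)\in(2\pi\Z^2+\theta)/(r_0d)$. By \eqref{Fn}, the average of its index over $\theta$ is $\frac{r_0^2d^2}{2\pi^2}F$. Dirichlet test functions satisfy all these boundary conditions, which gives the first inequality.

For the second, take $\chi\in C_0^\infty(Q)$ such that $|\nabla\chi|\le C/(\tau d)$ and the squares of its translates by $(1-\tau)d\,\Z^2$ sum to $1$. On quasi-periodic functions of period $(1-\tau)d$, the map $\psi\mapsto\chi\psi$ is isometric from the $L^2$ space of one cell. By the IMS formula it increases $\mathfrak t$ by at most $C(\tau d)^{-2}\|\psi\|^2$. Averaging over $\theta$ proves the claim.

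\para{Lower bound}
Fix $\tau$ small compared with $\epsilon$. Tile $\{s>\log R\}$ by squares $Q$ whose side $d$ divides $2\pi$. Take $d$ so small, and then $R$ so large, that $r^2$ and $V(\cdot,z)$ vary by a factor at most $1+\tau$ on each doubled tile, and that $C(\tau d)^{-2}\|\psi\|^2\le\tau\mathfrak k[\psi]$ for $r_0\ge R$.

Let $X$ be any point of $Q$. On $Q\times\R$, the form \eqref{conf} is then at most a positive multiple of $\mathfrak t-C(\tau d)^{-2}\|\cdot\|^2$, where $\mathfrak t$ has the parameters $r_0=|X|$, $(1-\epsilon)V(X,\cdot)$ and $(1+\epsilon)\lambda$. Apply \eqref{box2} and average over $X\in Q$ with respect to $\mathrm{d}s\rd\phi=|X|^{-2}\rd X$. Summing over the tiles gives the lower bound.

\para{Upper bound}
Take a partition of unity $\chi_0^2+\sum\chi_Q^2=1$ in the variables $(s,\phi)$. Here $\chi_Q$ is supported in $Q$ enlarged by the factor $1+\tau$, and $\chi_0$ is supported in $\{r<2R\}$. The IMS error is at most $C(\tau d)^{-2}\int_{r>R/2}r^{-2}|u|^2$. By Lemma \ref{L:hardy}, this is at most $\tau q[u]$ for large $R$.

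Hence $\cN(\lambda,V)$ is at most the sum of the indices of $q-(1+\tau)(V-\lambda)$ on the pieces. By Lemma \ref{L:loc}(i), the piece $\chi_0$ contributes a bounded amount, uniformly in $\lambda$. On each enlarged tile the form is at least a positive multiple of $\mathfrak t$, now with the parameters $|X|$, $(1+\epsilon)V(X,\cdot)$ and $(1-\epsilon)\lambda$. Apply the first inequality in \eqref{box2}, average over $X\in Q$ and sum.
\end{proof}

\subsection{Proofs of Theorem \ref{T4}(ii) and Corollary \ref{C2}}
If $\Lambda_\infty<1$, then $\cW_R(0,(1+\epsilon)V)=0$ for small $\epsilon$ and large $R$. So $\cN(V)<\infty$.

Assume $\Lambda_\infty>1$. When $b$ and $W$ change by factors close to $1$, so does $\Lambda(b,W)$. Hence, for a small $\epsilon$, we have $\cW_R(0,(1-\epsilon)V)>0$ for every $R$. So $\cN_R(0,V)\ge1$ for every $R$. This yields infinitely many test functions with disjoint supports and negative energy, and proves Theorem \ref{T4}(ii).

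For $V=\jb{r}^{-\alpha}v(z)$, Lemma \ref{L:bound} gives
\begin{equation}\label{Lam}
\Lambda_\infty\le4\limsup_{r\to\infty}\ r^{1/2-\alpha}\sup_{|I|=\sqrt r}\int_Iv ,
\end{equation}
where $I$ runs over intervals. Let $v\in L^p$ with $1<p<\infty$. H\"older's inequality and the density of $L^1\cap L^p$ in $L^p$ give $\sup_{|I|=L}\int_Iv=o(L^{1-1/p})$. So $\Lambda_\infty=0$ if $\alpha\ge1-\frac1{2p}$.

If $\alpha<1-\frac1{2p}$, choose $\gamma\in(\frac1p,1)$ with $\alpha<1-\frac\gamma2$. Then $v=\jb{z}^{-\gamma}$ belongs to $L^p$, and $\cN(V)=\infty$ by Theorem \ref{T3}, proved next. \qed

\subsection{Proof of Theorem \ref{T3}}
The constants in the theorem are continuous in $g$; in case (d) this follows by dominated convergence. Also $\jb{r}\sim r$ at infinity. By Proposition \ref{P:red}, it therefore suffices to prove the stated asymptotics, for fixed $R\ge2$, for
$$\cW(\lambda):=\frac1\pi\int_R^\infty F_r\,r\rd r,\qquad F_r:=F(r^{-1},r^{-\alpha}v,\lambda).$$
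Let $\lambda\le\frac12$. Set $b=1/(\lambda r)$ and $\ell=(\lambda(1+b))^{-1/2}$, so that $1\le\ell\le\lambda^{-1/2}$.

For type (P), \eqref{mass} shows that the masses in Lemma \ref{L:bound} satisfy $m_j\le CA\jb{j}^{-\gamma}$, where $A:=r^{-\alpha}\ell^{2-\gamma}$. Consequently
\begin{equation}\label{dom}
F_r\le C\lambda(1+b)A^p\,\one_{A\ge c}.
\end{equation}
Here $p=1/\gamma$ if $\gamma<\frac12$, as one sees by summing $m_j^2$ over $|j|\le CA^{1/\gamma}$. If $\gamma\ge\frac12$, then $p$ is any number larger than $2$, as one sees by bounding $m_j^2$ by $Cm_j^p$ when $m_j>\frac14$.

\para{Cases {\rm(a)} and {\rm(d)}}
Let $R_\lambda=\lambda^{-1/\beta}$ for types (P) and (I), and $R_\lambda=\lambda^{-1/\beta}|\log\lambda|^{1/\alpha}$ for type (C). Put $r=\rho R_\lambda$ and $b_\lambda=1/(\lambda R_\lambda)$. By \eqref{scale},
$$\cW(\lambda)=\frac{\lambda R_\lambda^2}\pi\int_{R/R_\lambda}^\infty F\big(b_\lambda/\rho,\ \rho^{-\alpha}W_\lambda,\ 1\big)\,\rho\rd\rho ,$$
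with $W_\lambda$ as in Lemma \ref{L:prof}. In case (a) we have $b_\lambda\to0$, and in case (d) we have $b_\lambda=1$. By Lemmas \ref{L:cont} and \ref{L:prof}, the integrand converges pointwise. It is dominated as follows.
\begin{itemize}
\item[--] Types (I) and (C). We have $m_j\le\ell\lambda^{1/2}\rho^{-\alpha}a_j$ for a fixed sequence with $\sum a_j^2\le C$ in case (C), and $\sum_j m_j\le g\,\ell\lambda^{1/2}\rho^{-\alpha}$ in case (I). For (C) this uses $\int_{j\ell}^{(j+1)\ell}v\le C|\log\lambda|/\jb{j}$. In both cases Lemma \ref{L:bound} gives $F_r/\lambda\le C\rho^{-2\alpha}\one_{\rho\le C}$, and $\alpha\le\frac12$.
\item[--] Type (P), case (a). Here $A=\rho^{-\alpha}(1+b)^{\gamma/2-1}$. Since $p\ge2$, \eqref{dom} gives $F_r/\lambda\le C\rho^{-\alpha p}\one_{\rho\le C}$. We can choose $p$ with $\alpha p<2$, because $\alpha<\min(2\gamma,1)$.
\item[--] Type (P), case (d). Here $b=1/\rho$ and $A=(1+\rho)^{-\alpha}$. So $F_r/\lambda\le C\rho^{-1}\one_{\rho\le C}$.
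\end{itemize}
The limit integrals are therefore finite, and it remains to compute them.

In case (a), $F(0,W,1)=\frac\pi2\Tr(D_t^2-W+1)_-$. Let $-e_j$ be the negative eigenvalues of $D_t^2-g\omega_\gamma$. By homogeneity, those of $D_t^2-\rho^{-\alpha}g\omega_\gamma$ are $-e_j\rho^{-\beta}$. Hence
$$\frac{\cW(\lambda)}{\lambda R_\lambda^2}\longrightarrow\frac12\sum_j\int_0^\infty(e_j\rho^{-\beta}-1)_+\,\rho\rd\rho=\frac\beta{4(2-\beta)}\sum_je_j^{2/\beta}.$$
For $\gamma=1$ there is a single eigenvalue, and $e_1=g^2/4$.

In case (d), \eqref{scale} gives $\rho F(1/\rho,\rho^{-\alpha}g\omega_\gamma,1)=F(1,g\omega_\gamma,\rho)$. Integration in $\rho$ yields the stated limit. Symmetric decreasing rearrangement does not increase $\int|f'|^2$, and it does not decrease $\int\omega_\gamma|f|^2$. It also satisfies $\int t^2|f^*|^2\le\int(t+\xi)^2|f|^2$. Therefore
\begin{equation}\label{rearr}
\Lambda(1,g\omega_\gamma)=g/g_\gamma ,
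\end{equation}
and the limit is positive exactly when $g>g_\gamma$.

\para{Cases {\rm(b)} and {\rm(c)}}
Here $v$ is of type (P), $\gamma<\frac25$ and $\sigma>1$. Put $r=\rho/\lambda$, so that $b=1/\rho$, and set
$$L=(\lambda r^\alpha)^{-1/\gamma},\qquad T=\lambda^{1/2}L=\lambda^{1-\sigma}\rho^{-\alpha/\gamma},\qquad W(t)=L^\gamma v(Lt/T).$$
By \eqref{scale},
$$\cW(\lambda)=\frac{\lambda^{-\sigma}}\pi\int_{\lambda R}^\infty\rho^{1-\alpha/\gamma}\,\frac{F(1/\rho,W,1)}{T}\rd\rho .$$
We have $A^{1/\gamma}=T(1+b)^{1/2-1/\gamma}$. So \eqref{dom} gives
$$T^{-1}F(1/\rho,W,1)\le C(1+1/\rho)^{3/2-1/\gamma}\,\one_{T\ge c}.$$
The integrand is thus $O(\rho^{\sigma-2})$ for $\rho\le1$ and $O(\rho^{1-\alpha/\gamma})$ for $\rho\ge1$. Below we use the formula $\int_0^1(\tau^{-\gamma}-1)^k\rd\tau=\gamma^{-1}\mathrm B(\frac1\gamma-k,k+1)$, where $\mathrm B$ is the Beta function.

In case (c), Lemma \ref{L:wide} and dominated convergence give
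$$\lambda^\sigma\cW(\lambda)\longrightarrow\frac1\pi\int_0^\infty\rho^{1-\alpha/\gamma}\Phi(1/\rho)\rd\rho ,$$
where
$$\Phi(b)=\frac{2g^{1/\gamma}}\gamma\,\mathrm B\big(\tfrac1\gamma-\tfrac12,\tfrac32\big)\,b\sum_{n\ge1}\big(1+(2n-1)b\big)^{1/2-1/\gamma}.$$
Since $\int_0^\infty\rho^{\sigma-1}(\rho+E)^{1/2-1/\gamma}\rd\rho=E^{1-\alpha/\gamma}\,\mathrm B(\sigma,\frac\alpha\gamma-1)$, we obtain (c).

In case (b), the range $\rho\le1$ contributes $O(1)$ to the integral. For $\rho>1$ put $\rho=\lambda^{(1-\sigma)y/2}$. Then $T=\lambda^{(1-\sigma)(1-y)}$ and $\mathrm d\rho/\rho=\frac{\sigma-1}2|\log\lambda|\rd y$. The ratio $F/T$ is bounded, and it vanishes for $y>1+o(1)$. By Lemma \ref{L:wide}, for $0<y<1$ it tends to
$$\Phi(0)=\frac{\sqrt\pi\,\Gamma(\sigma)\,g^{1/\gamma}}{2\,\Gamma(1/\gamma)} .$$
This proves (b). \qed

\section{The critical coupling}\label{S5}

\subsection{The ground state of the critical 1d operator}
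By compactness, the infimum \eqref{ggamma} is attained. The normalized positive minimizer $f$ is even and solves
$$-f''+t^2f=Uf,\qquad U:=g_\gamma\omega_\gamma .$$
For $\gamma=1$, $f$ is proportional to $|t|^{1/2}K_{1/4}(t^2/2)$, where $K_{1/4}$ is the modified Bessel function. Hence $g_1=-2f'(0^+)/f(0)=4\Gamma(\frac34)/\Gamma(\frac14)$. Define
$$a:=-\frac{f'}{f},\qquad\mu(t):=\frac1{f(t)^2}\int_{|t|}^\infty2sf(s)^2\rd s .$$
The function $a$ is odd and locally bounded. We have $a(0^+)=0$ if $\gamma<1$, and $a(0^+)=g_1/2$ if $\gamma=1$. The function $\mu$ is even, positive and locally Lipschitz. In the sense of distributions,
\begin{equation}\label{ric}
a'=a^2-t^2+U,\qquad\mu'=2a\mu-2t .
\end{equation}

\begin{lem}\label{L:mu}
We have $a(t)>t$ for $t>0$. Moreover $1-\mu^2\ge c\jb{t}^{-2}$ and $|\mu'|\le C\jb{t}^{-3}$.
\end{lem}

\begin{proof}
We work on $t>0$, where $U$ is smooth and non-increasing. Let $k=a-t$ and $G=fe^{-t^2/2}$. Then $(kG)'=(U-1)G$. The function $kG=-(f'+tf)e^{-t^2/2}$ is non-negative at $0^+$. It is integrable and eventually monotone, so it tends to $0$ at infinity. The function $U-1$ is negative at infinity and changes sign at most once. Hence $k>0$. Since $f(t)^2=\int_t^\infty2af^2$, we obtain
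$$k=\frac1{G}\int_t^\infty(1-U)G,\qquad1-\mu=\frac1{f^2}\int_t^\infty2kf^2>0 .$$

Let $E>0$ be a function. If $-E'/E\ge2t$, then $\int_t^\infty E\le E(t)/(2t)$. If $0\le -E'/E\le4t$ for large $t$, then $\int_t^{t+1/t}E\ge cE(t)/t$ for large $t$. Taking $E=G$ gives first $k\le1/(2t)$, and then $k\ge c/t$ for large $t$. Taking $E=f^2$ gives $ct^{-2}\le1-\mu\le Ct^{-2}$ for large $t$.

Differentiating \eqref{ric}, we find
$$(k'f^2)'=(2k+U')f^2,\qquad(\mu'f^2)'=2(\mu-1+k'\mu)f^2 .$$
By \eqref{ric}, $k'$ and $\mu'$ grow at most polynomially, while $f\le f(0)e^{-t^2/2}$. So we may integrate these identities from $t$ to infinity. The first gives $k'=O(t^{-2})$, and then the second gives $\mu'=O(t^{-3})$.
\end{proof}

\subsection{A Hardy inequality with remainder}
For $u\in C_0^\infty(\{r>0\})$ set $w=\sqrt r\,e^{-iz\log r}u$. Integrals involving $w$ are taken with respect to $\mathrm dr\rd\phi\rd z$, unless another measure is indicated. We have
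\begin{equation}\label{qw}
q[u]=\int\Big(\big|(D_r+\tfrac zr)w\big|^2+|\partial_zw|^2+\frac{|\partial_\phi w|^2-\frac14|w|^2}{r^2}\Big).
\end{equation}
Let $t=z/\sqrt r$, so that $V_\gamma=r^{-1}U(t)$. Set
$$Y:=\partial_zw+r^{-1/2}a(t)\,w,\qquad\cE:=\int_\R\jb{t}^{-2}|Y|^2\rd z .$$
The quantity $\cE$ is a function of $(r,\phi)$.

\begin{prop}\label{P:hardy}
There are $c,C>0$ such that
$$q[u]-\int V_\gamma|u|^2\ge c\int\cE\rd r\rd\phi-C\int r^{-2}|w|^2 .$$
\end{prop}

\begin{proof}
Let $Z=D_rw$, $j_r=\im(\bar w\,\partial_rw)$ and $j_z=\im(\bar w\,\partial_zw)=\im(\bar wY)$. The functions $a$ and $\mu$ are evaluated at $t$. An integration by parts and the first equation in \eqref{ric} give
$$\int|Y|^2=\int\Big(|\partial_zw|^2+\big(\tfrac{z^2}{r^2}-V_\gamma\big)|w|^2\Big).$$
Next, $2\re(\bar YZ)=\partial_zj_r-\partial_rj_z+2r^{-1/2}a\,j_r$. We have $\partial_z\mu=r^{-1/2}\mu'$ and $\partial_r\mu=-t\mu'/(2r)$. So the second equation in \eqref{ric} gives
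$$\int2\mu\re(\bar YZ)=\int\Big(r^{-1/2}(2a\mu-\mu')j_r-\frac{t\mu'}{2r}j_z\Big)=\int\Big(\frac{2z}rj_r-\frac{t\mu'}{2r}j_z\Big).$$
Finally $|(D_r+\frac zr)w|^2=|Z|^2+\frac{2z}rj_r+\frac{z^2}{r^2}|w|^2$. Adding these relations, we obtain the identity
$$\int\Big(\big|(D_r+\tfrac zr)w\big|^2+|\partial_zw|^2-V_\gamma|w|^2\Big)=\int\Big(|Z+\mu Y|^2+(1-\mu^2)|Y|^2+\frac{t\mu'}{2r}\im(\bar wY)\Big).$$
The last integrand is at least
$$\frac{1-\mu^2}2|Y|^2-\frac{(t\mu')^2}{8(1-\mu^2)}\,\frac{|w|^2}{r^2}.$$
We conclude by Lemma \ref{L:mu} and \eqref{qw}.
\end{proof}

The remainder $\cE$ controls $w$ in terms of its values near $z=0$.

\begin{lem}\label{L:poinc}
For all $(r,\phi)$ and $|z_0|\le\sqrt r$,
$$\int_\R|w|^2\rd z\le C\big(\sqrt r\,|w(r,\phi,z_0)|^2+r\,\cE\big).$$
\end{lem}

\begin{proof}
Let $\psi(t)=w(r,\phi,\sqrt r\,t)$ and $y=\psi'+a\psi$. We have to show that, for $|t_0|\le1$,
$$\int|\psi|^2\le C\Big(|\psi(t_0)|^2+\int\jb{t}^{-2}|y|^2\Big).$$
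Since $(\psi/f)'=y/f$, the right-hand side controls $\sup_{[-1,1]}|\psi|^2$. On $t\ge1$ we have $a\ge t$, and so
$$2\int_1^\infty|\psi|^2-|\psi(1)|^2\le2\re\int_1^\infty t^{-1}\bar\psi y\le\int_1^\infty|\psi|^2+\int_1^\infty t^{-2}|y|^2 .$$
The half-line $t\le-1$ is treated in the same way.
\end{proof}

\subsection{Construction of quasi-modes and proof of Theorem \ref{T2}}
The inequality in Theorem \ref{T2} follows from Proposition \ref{P:hardy}. To show that it is sharp, let $\chi\in C_0^\infty(0,\infty)$ be real, and let $u$ correspond to
$$w=\chi(\log r)\,r^{1/4}f(t)\,e^{iS},\qquad S=\frac{z^3}{6r^2}.$$
This function has Gaussian decay in $z$. It is a limit in the form norm of test functions supported in a fixed cylindrical shell. We compute
$$\Big(\partial_rS+\frac zr\Big)^2+(\partial_zS)^2=\frac{t^2}r-\frac{5t^4}{12r^2}+\frac{t^6}{9r^3},\qquad
\Big\|\frac f4-\frac{tf'}2\Big\|^2=\frac3{16}+\frac14\|tf'\|^2 .$$
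Insert $w$ in \eqref{qw}. The terms of order $1/r$ cancel against $V_\gamma$, by the equation for $f$. With $s=\log r$, what remains is
$$\frac1{2\pi}\Big(q[u]-\int V_\gamma|u|^2\Big)=\int\Big(\chi'^2+\Big(-\frac1{16}+\frac{\|tf'\|^2}4-\frac{5\|t^2f\|^2}{12}+\frac{\|t^3f\|^2}9e^{-s}\Big)\chi^2\Big)\rd s .$$
Multiplying the equation for $f$ by $t^3f'$ and integrating gives
$$3\|tf'\|^2=5\|t^2f\|^2-(3-\gamma)\int t^2Uf^2\le5\|t^2f\|^2 .$$
Therefore
\begin{equation}\label{qm}
q[u]-\int V_\gamma|u|^2\le2\pi\int\Big(\chi'^2-\big(\tfrac1{16}-Ce^{-s}\big)\chi^2\Big)\rd s .
\end{equation}
Moreover $\int r^{-2}|u|^2=2\pi\int\chi^2\rd s$, and $\int V_\gamma|u|^2=c\int e^s\chi^2\rd s$ with $c>0$. We can choose $\chi$ supported arbitrarily far out, with $\int\chi'^2/\int\chi^2$ arbitrarily small. Both sharpness statements follow. \qed

\subsection{Proof of Theorem \ref{T1}}

\para{Non-critical cases}
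The quantity $\sup_{|I|=L}\int_Iv$ is $O(L^{1-\gamma})$ for types (P) and (I), and $O(\log L)$ for type (C). If $\alpha>1-\frac\gamma2$, then $\Lambda_\infty=0$ by \eqref{Lam}, so $\cN(V)<\infty$. Theorem \ref{T3} gives $\cN(V)=\infty$ if $\alpha<1-\frac\gamma2$. It also does so for $\alpha=1-\frac\gamma2$, if $v$ is of type (C) or if $g>g_\gamma$.

From now on $\alpha=1-\frac\gamma2$, and $v$ is of type (P) or (I). By scaling, $\Lambda(r^{-1},r^{-\alpha}v)=\Lambda(1,W_{1/r})$. Since $\|\psi\|_{H^1}^2\le2\int(|\psi'|^2+(t+\xi)^2|\psi|^2)$, Lemma \ref{L:prof} and \eqref{rearr} give $\Lambda_\infty=g/g_\gamma$. Hence $\cN(V)<\infty$ if $g<g_\gamma$.

\para{The borderline profile}
Let $\gamma<1$ and $v=g_\gamma|z|^{-\gamma}$. Then $0\le V_\gamma-V\le Cr^{-2}V_\gamma$ for $r\ge1$. So \eqref{qm} remains true with $V$ in place of $V_\gamma$ and a larger constant $C$. Its right-hand side is negative for infinitely many functions $\chi$ with disjoint supports. Hence $\cN(V)=\infty$.

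\para{Profiles below the borderline}
Let $\gamma<1$, and let $v\le g_\gamma|z|^{-\gamma}$ be different from $g_\gamma|z|^{-\gamma}$ on a set of positive measure. There is a bounded set $J$ of positive measure such that $V_\gamma-V\ge cr^{-\alpha}\one_J(z)$. For large $r$, average Lemma \ref{L:poinc} over $z_0\in J$. Since $\alpha>\frac12$, this gives
$$r^{-\alpha-1/2}\int_\R|w|^2\rd z\le C\Big(r^{-\alpha}\int_J|w|^2\rd z+\cE\Big).$$
By Proposition \ref{P:hardy}, for $u$ supported in $\{r>R\}$ with $R$ large,
$$q[u]-\int V|u|^2\ge\int\big(cr^{-\alpha-1/2}-Cr^{-2}\big)|u|^2 .$$
Since $\alpha+\frac12<2$, Lemma \ref{L:loc}(ii) shows that $\cN(V)<\infty$.

\para{Integrable profiles with $\int v=g_1$}
The form $q$ is invariant under translations in $z$. Such a translation acts on $w$ as the same translation, times a phase that does not depend on $z$. Proposition \ref{P:hardy} and Lemma \ref{L:poinc} therefore remain true when centered at any $\zeta\in\R$, that is, with $t=(z-\zeta)/\sqrt r$. Denote by $Y_\zeta$ and $\cE_\zeta$ the corresponding quantities.

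We have $V\le r^{-1/2}v(z)=\int V_1(r,z-\zeta)\,g_1^{-1}v(\zeta)\rd\zeta$. Averaging Proposition \ref{P:hardy} against the probability measure $g_1^{-1}v(\zeta)\rd\zeta$ gives
\begin{equation}\label{avg}
q[u]-\int V|u|^2\ge c\int\Big(\int\cE_\zeta\,v(\zeta)\rd\zeta\Big)\rd r\rd\phi-C\int r^{-2}|w|^2 .
\end{equation}
This measure has no atoms. So there are a bounded open interval $J\neq\emptyset$ and bounded sets $J_-$ and $J_+$ of positive mass, lying to the left and to the right of $J$.

For $\gamma=1$, the function $a$ is odd and $\inf_{t>0}a>0$. Hence, for $\zeta_\pm\in J_\pm$ and $z\in J$,
$$|Y_{\zeta_-}-Y_{\zeta_+}|\ge cr^{-1/2}|w| .$$
For large $r$ it follows that $r^{-1}\int_J|w|^2\rd z\le C(\cE_{\zeta_-}+\cE_{\zeta_+})$. Now apply Lemma \ref{L:poinc} centered at $\zeta_-$, and average over $z_0\in J$. This gives
$$r^{-3/2}\int_\R|w|^2\rd z\le C\Big(r^{-1}\int_J|w|^2\rd z+\cE_{\zeta_-}\Big)\le C(\cE_{\zeta_-}+\cE_{\zeta_+}).$$
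Integrate this inequality against $v(\zeta_-)v(\zeta_+)$ over $J_-\times J_+$, and insert the result in \eqref{avg}. For $u$ supported in $\{r>R\}$ with $R$ large, we obtain
$$q[u]-\int V|u|^2\ge\int\big(cr^{-3/2}-Cr^{-2}\big)|u|^2 .$$
By Lemma \ref{L:loc}(ii), $\cN(V)<\infty$. This completes the proof of Theorem \ref{T1}. \qed

\begin{thebibliography}{99}

\bibitem{AHS} J. Avron, I. Herbst, B. Simon, \emph{Schr\"odinger operators with magnetic fields. I. General interactions}, Duke Math. J. 45 (1978), 847--883.

\bibitem{BP} V. Bruneau, N. Popoff, \emph{On the ground state energy of the Laplacian with a magnetic field created by a rectilinear current}, J. Funct. Anal. 268 (2015), 1277--1307. Theorem numbers refer to arXiv:1402.4693.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{L'asymptotique de Weyl pour les bouteilles magn\'etiques}, Comm. Math. Phys. 105 (1986), 327--335.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

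\bibitem{HLT} D. Hundertmark, E. H. Lieb, L. E. Thomas, \emph{A sharp bound for an eigenvalue moment of the one-dimensional Schr\"odinger operator}, Adv. Theor. Math. Phys. 2 (1998), 719--731.

\bibitem{Ivr} V. Ivrii, \emph{Spectral asymptotics for magnetic Schr\"odinger operator}, arXiv:1610.01824.

\bibitem{KMS} V. Kondratiev, V. Maz'ya, M. Shubin, \emph{Discreteness of spectrum and strict positivity criteria for magnetic Schr\"odinger operators}, Comm. Partial Differential Equations 29 (2004), 489--521.

\bibitem{Maz} V. Maz'ya, \emph{Sobolev Spaces, with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{Pop} N. Popoff, \emph{Magnetic fields and boundary conditions in spectral and asymptotic analysis}, arXiv:1902.11143.

\bibitem{Shen} Z. Shen, \emph{On the number of negative eigenvalues for a Schr\"odinger operator with magnetic field}, Comm. Math. Phys. 182 (1996), 637--660.

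\bibitem{Sim} B. Simon, \emph{Nonclassical eigenvalue asymptotics}, J. Funct. Anal. 53 (1983), 84--98.

\bibitem{Tam} H. Tamura, \emph{Asymptotic distribution of eigenvalues for Schr\"odinger operators with magnetic fields}, Nagoya Math. J. 105 (1987), 49--69.

\bibitem{Wei} T. Weidl, \emph{On the Lieb--Thirring constants $L_{\gamma,1}$ for $\gamma\ge1/2$}, Comm. Math. Phys. 178 (1996), 135--146.

\bibitem{Yaf} D. Yafaev, \emph{A particle in a magnetic field of an infinite rectilinear current}, Math. Phys. Anal. Geom. 6 (2003), 219--230.

\end{thebibliography}

\end{document}
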